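# A short direct proof of the Armstrong–King recurrence criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and King gave a recurrence–transience criterion for Markov chains on hyperbolic space. They proved it by estimating the moments of the radial increment and then citing a Lamperti-type classification theorem. We prove the criterion at full strength without either step. The only inputs are the hyperbolic law of cosines, Taylor's formula, and the convergence of nonnegative supermartingales. The same argument gives each half of the criterion under a one-sided curvature bound.

## 1. The theorem

Let $M$ be a complete, simply connected Riemannian manifold of constant curvature $-k^2$, where $k>0$. Fix an origin $O$ and write $|x|=\operatorname{dist}(O,x)$. Let $(X_n)$ be a time-homogeneous Markov chain on $M$, and put $R_n=|X_n|$.

Consider a step from $x\ne O$ to $y$. Let $D=\operatorname{dist}(x,y)$. Let $\phi\in[-1,1]$ be the cosine of the angle at $x$ between the geodesic to $y$ and the outward radial direction, with $\phi=0$ if $D=0$. In the notation of [AK], $D=d_{\rm tot}$ and $\phi D=d_{\rm rad}$. Set

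$$F=\frac1k\log(\cosh kD+\phi\sinh kD).$$

Write $\mathbb E_x$ for expectation over one step from $x$. For $i=1,2$, put

$$\underline\nu_i(r)=\inf_{|x|=r}\mathbb E_x[F^i],\qquad \overline\nu_i(r)=\sup_{|x|=r}\mathbb E_x[F^i].$$

We make the two assumptions of [AK].

* **(M)** There are $p>2$ and $B<\infty$ such that $\mathbb E_x[D^p]\le B$ for all $x$.
* **(N)** $\limsup_n R_n=\infty$ almost surely.

**Theorem 1** (Armstrong–King [AK, Theorem 2.7]). *Assume (M) and (N).*

*(i) If $\liminf_{r\to\infty}\big(2r\underline\nu_1(r)-\overline\nu_2(r)\big)>0$, then $R_n\to\infty$ almost surely.*

*(ii) Suppose that $\liminf_{r\to\infty}\underline\nu_2(r)>0$ and that, for some $\theta>0$ and all large $r$,*

$$2r\overline\nu_1(r)\le\Big(1+\frac{1-\theta}{\log r}\Big)\underline\nu_2(r).$$

*Then there is a constant $b$ such that $\liminf_n R_n\le b$ almost surely.*

In (i), [AK] also assumes $\limsup_{r\to\infty}\overline\nu_2(r)<\infty$. This follows from (M), because $|F|\le D$.

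### Previous work

Criteria of this form for processes on the half-line are due to Lamperti [L]. They were refined by Menshikov, Asymont and Iasnogorodski [MAI]; see the books [MPW, DKW]. They were applied to zero-drift walks in Euclidean space in [GMMW].

The only proof of Theorem 1 that I know is that of Armstrong and King. All numbering and comparisons here refer to the arXiv version of [AK]; I have not seen the full text of the journal version. After deriving the law of cosines, that proof has four stages.

1. It expands an inverse hyperbolic cosine to compare the radial increment with $F$.
2. It derives asymptotics for the first two moments of the radial increment by bounding four truncated error terms. Stages 1 and 2 form [AK, Proposition 3.4].
3. It checks that the hypotheses on the $\nu_i$ transfer to those moments.
4. It cites a Lamperti-type theorem from [MPW, Chapter 3]. The proof of that theorem requires a further truncation, a Taylor expansion, and supermartingale criteria.

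### What is new

The contribution is the proof, which makes two simplifications.

* **The geometry is one identity.** Written in exponentials, the law of cosines becomes identity (3) below, and the comparison of stage 1 can be read off from it.
* **Moments of the radial increment are never estimated.** We expand the Lyapunov function directly in powers of $F$. The quantities in the hypotheses then appear as they stand, and there is a single remainder to bound. Stages 2 and 3 disappear, and the bound on this remainder also does the analytic work of the theorem cited in stage 4.

The complete argument, including the part that [AK] cites, is shorter than their reduction to the cited theorem. It also extends unchanged to one-sided curvature bounds (Section 3).

Several ingredients are borrowed. Logarithmic Lyapunov functions, their Taylor expansion, and the final supermartingale argument are standard in Lamperti's problem [L, MAI, MPW]; for powers of the logarithm, see for example [HMW, Section 4]. The estimate in Lemma 1, with an extra factor $5$, and the threshold $D=r/2$ both occur in [AK]. No result from these sources is assumed.

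## 2. Proof of Theorem 1

By Jensen's inequality we may assume $2<p\le3$ in (M), after changing $B$.

For a step from $x$ to $y$, write $r=|x|$ and $s=|y|$. The hyperbolic law of cosines says

$$\cosh ks=\cosh kr\,\cosh kD+\phi\,\sinh kr\,\sinh kD. \tag{1}$$

(For $k=1$, place $x$ at the vertex of the hyperboloid model. Then $O=(\cosh r,-\mathbf e\sinh r)$ and $y=(\cosh D,\mathbf v\sinh D)$, for unit vectors with $\mathbf e\cdot\mathbf v=\phi$, and (1) is their Minkowski product.)

Since $|\phi|\le 1$, the definition of $F$ and (1) give

$$|F|\le D,\qquad |s-r|\le D. \tag{2}$$

**Lemma 1.** $|s-(r+F)|\le k^{-1}e^{2k(D-r)}$.

*Proof.* Multiplying all lengths by $k$, we may take $k=1$ in this lemma. Collecting the coefficients of $e^{r}$ and $e^{-r}$ in (1) gives

$$e^{s}+e^{-s}=e^{r+F}+e^{-r}(\cosh D-\phi\sinh D). \tag{3}$$

The second term on each side lies in $(0,e^{D-r}]$, so $|e^s-e^{r+F}|\le e^{D-r}$. Both $s$ and $r+F$ are at least $r-D$, so the mean value theorem gives $|e^s-e^{r+F}|\ge e^{r-D}|s-(r+F)|$. ∎

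Fix $a\in[-1,1]\setminus\{0\}$ and define

$$f(t)=\big(\log\max(t,e)\big)^a\qquad(t\ge0).$$

For $t>e$,

$$f'(t)=\frac{a(\log t)^{a-1}}{t},\qquad f''(t)=-\frac{f'(t)}{t}\Big(1+\frac{1-a}{\log t}\Big), \tag{4}$$

and $f^{(j)}(t)=O(t^{-j})$ for $j=1,2,3$. All implied constants depend only on $a,k,p,B$.

**Lemma 2.** *Uniformly in $x$, as $r=|x|\to\infty$,*

$$\mathbb E_x[f(s)]-f(r)=\frac{f'(r)}{2r}\left[\,2r\,\mathbb E_x[F]-\Big(1+\frac{1-a}{\log r}\Big)\mathbb E_x[F^2]+o\Big(\frac1{\log r}\Big)\right]. \tag{5}$$

*Proof.* Let $r\ge6$, so that $r/2>e$. Put $u=D/r$ and

$$W=f(s)-f(r)-f'(r)F-\tfrac12f''(r)F^2 .$$

If $u\le\frac12$, then $s$ and $r+F$ lie in $[r/2,3r/2]$ by (2). On this interval $|f'|\le1$, so by Lemma 1, replacing $f(s)$ with $f(r+F)$ changes $W$ by at most $k^{-1}e^{-kr}$. What remains is a Taylor remainder of size $O(|F|^3/r^3)=O(u^3)=O(u^p)$.

If $u>\frac12$, then each of the four terms of $W$ is $O(u^p\log r)$. Indeed, $f(s)$ and $f(r)$ lie between $0$ and $\log(r+D)\le\log r+u$, and the other two terms are $O(u)$ and $O(u^2)$.

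In both cases $W=O(e^{-kr}+u^p\log r)$, so (M) gives $\mathbb E_x|W|=O(r^{-p}\log r)$. Since $2r/|f'(r)|=O(r^2\log^2r)$, we get

$$\frac{2r}{f'(r)}\,\mathbb E_x[W]=O(r^{2-p}\log^3r)=o(1/\log r).$$

By (4), this is (5). ∎

We now choose $a$, in each part of the theorem, so that for some constant $b$,

$$\mathbb E_x[f(|y|)]\le f(|x|)\qquad\text{whenever }|x|>b. \tag{6}$$

**Proof of (i).** Take $a=-1$. Then $f$ is positive, nonincreasing, and tends to $0$. As $\mathbb E_x[F^2]\le B^{2/p}$, the bracket in (5) is at least $2r\underline\nu_1(r)-\overline\nu_2(r)-o(1)$, which is positive for large $r$. Since $f'(r)<0$, (6) holds.

The bounded process $Y_n=\min\{f(R_n),f(b)\}$ is a supermartingale. When $R_n>b$ this follows from (6), and when $R_n\le b$ the process is at its largest possible value. Hence $Y_n$ converges almost surely. By (N) its limit is $0$, which forces $R_n\to\infty$. ∎

**Proof of (ii).** Decreasing $\theta$ preserves the hypothesis, so assume $\theta\le1$. Take $a=\theta/2$. Then $f$ is positive, nondecreasing, and tends to $\infty$. For large $r$, the hypothesis gives $2r\,\mathbb E_x[F]\le\big(1+\frac{1-\theta}{\log r}\big)\mathbb E_x[F^2]$. The bracket in (5) is therefore at most

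$$\frac{-\frac\theta2\,\underline\nu_2(r)+o(1)}{\log r},$$

which is negative for large $r$. Since $f'(r)>0$, (6) holds.

Fix positive integers $m,N$ and let $\tau=\inf\{n\ge m:R_n\le b\}$. By (6), the process $\mathbf 1_{\{R_m\le N\}}f(R_{n\wedge\tau})$, $n\ge m$, is a nonnegative supermartingale. It converges almost surely to a finite limit, so (N) forces $\tau<\infty$ almost surely on $\{R_m\le N\}$. As $N$ and $m$ are arbitrary, almost surely $R_n\le b$ infinitely often. ∎

This completes the proof of Theorem 1.

## 3. Consequences in variable curvature

This section is not needed for Theorem 1. Let $M$ now be complete and simply connected, with sectional curvature $\sec\le0$. Fix $k>0$, and define $D$, $\phi$, $F$, $\underline\nu_i$ and $\overline\nu_i$ as before.

We use the classical hinge comparison, a consequence of Rauch's theorem [dC, Chapter 10, Proposition 2.5]:

> For a step from $x$ to $y$ with $r=|x|$, define $s\ge0$ by (1). If $\sec\le-k^2$ everywhere, then $|y|\ge s$. If $\sec\ge-k^2$ everywhere, then $|y|\le s$.

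The squared radial increment is not monotone in $|y|$. For this reason, the second-moment comparison in [AK, Section 4] uses two curvature bounds and splits according to the sign of the increment. Our proof only needs to compare $f(|y|)$ with $f(s)$, and $f$ is monotone.

**Theorem 2.** *Theorem 1(i) holds verbatim if $\sec\le-k^2$. Theorem 1(ii) holds verbatim if $-k^2\le\sec\le0$.*

*Proof.* Define $s$ by (1). Lemmas 1 and 2 use only (1) and (M), so they still hold. In (i), $f$ is nonincreasing and $|y|\ge s$. In (ii), $f$ is nondecreasing and $|y|\le s$. In both cases $f(|y|)\le f(s)$, so (6) follows as before. The supermartingale arguments are unchanged. ∎

The first assertion contains [AK, Theorem 4.3(i)], whose hypothesis is $r\underline\nu_1(r)\to\infty$. It also yields the principal application in [AK].

**Corollary 3** ([AK, Theorems 2.8 and 6.3]). *Assume $\sec\le-k^2$, (M) and (N). Suppose that, for some $\varepsilon>0$ and all large $|x|$,*

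$$\mathbb E_x[\phi D]=0,\qquad \mathbb E_x[(1-\phi^2)D^2]\ge\varepsilon.$$

*Then $R_n\to\infty$ almost surely. In dimension at least $2$, these two conditions hold for every uniformly elliptic chain with zero drift.*

Here, with $v=\exp_x^{-1}y$, zero drift means $\mathbb E_x[v]=0$. Uniform ellipticity means that, for some $\delta>0$, we have $\mathbb P_x(\langle v,w\rangle\ge\delta)\ge\delta$ for all $x$ and all unit vectors $w\in T_xM$.

*Proof.* Put $T=(1-\phi^2)D^2$. The identity

$$e^{kF}=\tfrac{1+\phi}2e^{kD}+\tfrac{1-\phi}2e^{-kD}$$

expresses $e^{kF}$ as the mean of $e^{kz}$ under a law on $\{\pm D\}$ with mean $\phi D$ and variance $T$. On $[-D,D]$, the second derivative of $e^{kz}$ is at least $k^2e^{-kD}$. Taylor's formula at $\phi D$ therefore gives $e^{kF}-e^{k\phi D}\ge\frac12k^2e^{-kD}T$. The first derivative is at most $ke^{kD}$ there, so

$$F\ge\phi D+\tfrac k2e^{-2kD}\,T.$$

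Choose $A$ with $BA^{2-p}\le\varepsilon/2$. By (M), $\mathbb E_x[T\mathbf 1_{\{D>A\}}]\le\varepsilon/2$. Hence $\mathbb E_x[F]\ge k\varepsilon e^{-2kA}/4$ for large $|x|$, and the first assertion of Theorem 2 applies.

For the last statement, $\phi D$ is the radial component of $v$, so zero drift gives $\mathbb E_x[\phi D]=0$. If $w$ is a unit vector orthogonal to the radial direction, then $T\ge\langle v,w\rangle^2$, so uniform ellipticity gives $\mathbb E_x[T]\ge\delta^3$. ∎

**Remark.** The second assertion of Theorem 2 replaces the pinched-curvature recurrence statement [AK, Theorem 4.3(ii)]. As printed in the arXiv version, that statement assumes $-K^2\le\sec\le-k^2$ but computes its drift condition with $k$, and in that form it fails.

To see this, take the plane of curvature $-4$, with $k=1$ and $K=2$, and write $F_k$ for $F$. Use steps of length $1$, with $\phi$ chosen away from $O$ so that $F_1=\pm\frac12$ with equal probabilities. The step with $F_1=\frac12$ has $\phi>0$, so it multiplies $\cosh 2R_n$ by at least $\cosh2$. This gives the printed second-moment condition. It also gives (N), since arbitrarily long runs of such steps occur. The printed drift condition holds because $\mathbb E_x[F_1]=0$. However,

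$$e^{2F_2}-e^{2F_1}=(1-\phi^2)\sinh^2 1>0.$$

So $\mathbb E_x[F_2]$ is a positive constant, and the chain is transient by Theorem 1(i).
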